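\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pg}{\hat p_{\mathrm g}}
\newcommand{\pc}{p_{\mathrm{cr}}}
\newcommand{\lc}{\lambda_{\mathrm{cr}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[The giant component: asymptotic normality and nullity]{The giant high-order component in random hypergraphs: asymptotic normality and nullity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
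We consider $j$-components of the random $k$-uniform hypergraph, in which $j$-sets of vertices are linked by sequences of edges overlapping in at least $j$ vertices. For all $1\le j<k$ we prove that the size of the giant $j$-component is asymptotically normal, with an explicit variance, whenever the relative distance $\eps=O(1)$ above the critical point satisfies $\eps^3n^j\to\infty$. This answers a question of Cooley, Kang and Koch, and the lower bound on $\eps$ is best possible. For $j\ge2$ we also determine the nullity of the emerging giant, which undergoes a second transition when $\eps$ has order $n^{-1/2}$.

The central limit theorem follows from a general one for percolation on regular graphs and hypergraphs with a spectral gap and small codegrees, which requires no symmetry.
\end{abstract}

\maketitle

\section{Introduction and main results}

The giant component of the random graph is understood down to its fluctuations, from the moment at which it separates from the other components. The following statement combines results of Bollob\'as, {\L}uczak, and Pittel and Wormald. As usual, \emph{whp} means with probability tending to~$1$.

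\begin{theorem}[\cite{Bol84,Luc90,PW05}]\label{thm:graph}
Let $p=\frac{1+\eps}{n}$, where $\eps\to0$ and $\eps^3n\to\infty$. The size of the largest component of $G(n,p)$ is asymptotically normal, with mean $(2+o(1))\eps n$ and variance $(2+o(1))n/\eps$. Whp all other components have size $O(\eps^{-2}\log(\eps^3n))$.
\end{theorem}

Our aim is to prove this theorem for high-order connectedness in hypergraphs. Fix integers $1\le j<k$. In the random hypergraph $\cH^k(n,p)$, each $k$-subset of $[n]$ is an edge with probability $p$, independently. Call two $j$-sets adjacent if some edge contains both. The components of this adjacency relation are the \emph{$j$-components}, and the \emph{size} of one is its number of $j$-sets. We write $L_1\ge L_2$ for the two largest sizes, and set
\[
N:=\binom nj,\qquad c:=\binom kj-1,\qquad \pg:=\frac1{c\binom n{k-j}}.
\]

For $j=1$, asymptotic normality was proved in parts of the supercritical regime by Karo\'nski and {\L}uczak~\cite{KL02} and by Behrisch, Coja-Oghlan and Kang~\cite{BCOK14}, and in all of it by Bollob\'as and Riordan~\cite{BR12}. For $j\ge2$, the threshold $\pg$ was found by Cooley, Kang and Person~\cite{CKP} and by Lu and Peng~\cite{LP}. The latter determined $L_1$ to first order at $p=(1+\eps)\pg$ for fixed $\eps$; see also Dhara and Kang~\cite{DhK}. Cooley, Kang and Koch~\cite{CKK1,CKK2} did so for $\eps\to0$, assuming that $\eps^3n^j\to\infty$ and $\eps^2n^{1-\delta}\to\infty$ for some $\delta>0$, and showed that whp $L_2=o(\eps n^j)$. The subcritical regime is studied in~\cite{CFDK}. The limiting distribution of $L_1$ is posed as an open problem in~\cite[Section~5.2]{CKK2}. To our knowledge it has remained open for every $j\ge2$, even for fixed~$\eps$.

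Given $\eps>0$, let $q\in(0,1)$ solve $q=\exp(-(1+\eps)(1-q^c)/c)$, and define
\begin{equation}\label{eq:par}
\begin{gathered}
\rho:=1-q,\qquad \lambda_*:=(1+\eps)q^c,\qquad \chi_*:=\frac q{1-\lambda_*},\\
g:=\rho+(1+\eps-\lambda_*)\chi_*,\qquad \sigma^2:=g\chi_*N.
\end{gathered}
\end{equation}
For $\eps=O(1)$, both $\rho$ and $1-\lambda_*$ have order $\eps$, and $g$ has order $1$. If $\eps\to0$, then $\rho\sim2\eps/c$ and $\sigma^2\sim2N/\eps$.

\begin{theorem}\label{thm:clt}
Let $1\le j<k$. There is $\pc=(1+O(1/n))\pg$ such that the following holds whenever $\eps=O(1)$ and $\eps^3N\to\infty$.
\begin{enumerate}[(a)]
\item If $p=(1-\eps)\pc\ge0$, then whp $L_1=o(N^{2/3})$.
\item If $p=(1+\eps)\pc$, then $\EE L_1\sim\rho N$ and $\Var L_1\sim\sigma^2$, and
\[
\frac{L_1-\EE L_1}{\sigma}\xrightarrow{\ d\ }\mathcal N(0,1).
\]
Furthermore, whp $L_2=O(\eps^{-2}\log(\eps^3N))$.
\end{enumerate}
\end{theorem}

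One may replace $\pc$ by $\pg$ whenever $\eps n\to\infty$, and so always if $j\le3$. The condition $\eps^3N\to\infty$ cannot be weakened. Indeed, if $\eps^3N$ is bounded, then $\EE L_1=O(N^{2/3})=O(\sigma)$ by monotonicity, and since $L_1\ge0$ this rules out the normal limit.

Our second result concerns another topic raised in~\cite{CKK2}. The \emph{nullity} of a $j$-component $C$ with $e(C)$ edges is $\nu(C):=c\,e(C)-|C|+1$. For graphs, the emerging giant has nullity about $\frac23\eps^3n$ (see~\cite{PW05}). For $j\ge2$ a further term appears.

\begin{theorem}\label{thm:nullity}
Let $2\le j<k$ and $p=(1+\eps)\pc$, where $\eps^3N\to\infty$ and $\eps=o(1/\log n)$. Then whp the largest $j$-component has nullity
\begin{equation}\label{eq:nullity}
(1+o(1))\left(\frac{2\eps^3}{3c^2}\binom nj+\alpha\eps\binom n{j-1}\right),
\end{equation}
where, with $\vartheta:=(k-j)/c$,
\[
\alpha:=\frac{\vartheta^3}{1-\vartheta}+\one_{\{k\ge j+2\}}\frac{j(2c+1-j)\vartheta^2}{2c}.
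\]
\end{theorem}

For example, if $k=3$ and $j=2$, the nullity is about $\eps^3n^2/12+\eps n/4$. The second term in~\eqref{eq:nullity} comes from short cycles, and it dominates precisely when $\eps\ll n^{-1/2}$.

We deduce Theorem~\ref{thm:clt} from a general result. Fix $r\ge2$ and put $c:=r-1$. Let $\cG$ be a $D$-regular $r$-uniform hypergraph on a set $V$ of size $N$. We call its vertices \emph{points} and its edges \emph{blocks}. Define a symmetric stochastic matrix $P$ by $P(x,x):=0$ and
\[
P(x,y):=\frac{\#\{\text{blocks containing $x$ and $y$}\}}{cD}\qquad(x\ne y).
\]
Let $d:=1/\max_{x,y}P(x,y)$, and let $\gamma$ be the second largest absolute value of an eigenvalue of $P$, counted with multiplicity. If $\cG$ is a graph, then $d$ is its degree.

\begin{theorem}\label{thm:general}
Suppose that $N\to\infty$ and $\log N\le(1-\gamma)d^{1/30}$. Retain each block of $\cG$ with probability $p$ independently, and let $L_1\ge L_2$ be the two largest component sizes. There is $\pc$ with
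\[
cD\pc=1+O\bigl(d^{-1}(1-\gamma)^{-2}\bigr)
\]
such that conclusions (a) and (b) of Theorem~\ref{thm:clt} hold whenever $\eps=O(1)$ and $\eps^3N\to\infty$.
\end{theorem}

In particular, Theorem~\ref{thm:graph} extends to all regular graphs of degree at least $(\log N)^{31}$ with $\gamma$ bounded away from $1$. For comparison, laws of large numbers on expanding graphs were proved for fixed $\eps$ in~\cite{FKM,DiK}. Van der Hofstad and Nachmias~\cite{HN} proved one down to the critical window for a class of transitive graphs, which includes sparser graphs than ours.

The main obstacle is that short cycles perturb the branching process approximation. The resulting errors can be far larger than the fluctuations we wish to see, and can even exceed $\eps$. We therefore use an argument that needs only first-order estimates. We tilt the measure exponentially by the number of points in small components, and observe that this amounts to deleting a sparse random set of points from the untilted model. The moment generating function is then determined by the expected effect of deleting a single point.

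This step is close in spirit to the method of high moments of Gao and Wormald~\cite{GW}; R\'ath~\cite{Rath} used a different, exact, generating function identity for $G(n,p)$. The first-order estimates draw on several known ideas. We use tree-graph and differential inequalities as in~\cite{AN,BCHSS}, randomise the first steps of a path as in~\cite{HN}, and treat barely subcritical components as single vertices as in~\cite{BBSW}. Lemma~\ref{lem:smooth} is a weighted form of the bounded degree lemmas in~\cite{CKP,CKK2}.

Section~\ref{sec:appl} derives Theorem~\ref{thm:clt}, and Section~\ref{sec:prelim} collects the first-order estimates, two of which are proved in the appendices. Theorem~\ref{thm:general} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:nullity} in Section~\ref{sec:nullity}.

\section{Application of Theorem~\ref{thm:general}: proof of Theorem~\ref{thm:clt}}\label{sec:appl}

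Take the $j$-subsets of $[n]$ as points, and let the $j$-subsets of each $k$-set form a block. Then $r=\binom kj$ and $D=\binom{n-j}{k-j}$, and the components in Theorem~\ref{thm:general} are the $j$-components of $\cH^k(n,p)$. The largest number of blocks containing two given points is $\binom{n-j-1}{k-j-1}$, so $d=\Theta(n)$.

The matrix $DI+cDP$ is the product of the inclusion matrix of $j$-sets in $k$-sets with its transpose. Its eigenvalues are $\binom{k-i}{j-i}\binom{n-j-i}{k-j}$ for $0\le i\le j$, with multiplicities $\binom ni-\binom n{i-1}$ (see~\cite{Wilson}). Hence $P$ has the simple eigenvalue $1$, and its other eigenvalues are
\begin{equation}\label{eq:eig}
\frac1c\left(\binom{k-i}{j-i}-1\right)+O(1/n),\qquad1\le i\le j.
\end{equation}
Thus $\gamma$ is bounded away from $1$, and Theorem~\ref{thm:general} gives Theorem~\ref{thm:clt}.\qed

\section{Preliminaries}\label{sec:prelim}

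We work in the setting of Theorem~\ref{thm:general}. A quantity is \emph{negligible} if it is $O(N^{-a})$ for every constant $a$. We write $\EE[X;\cE]$ for $\EE(X\one_\cE)$, and $F(x,W):=\sum_{y\in W}F(x,y)$ for a matrix $F$.

Let $H_\lambda$ contain an independent Poisson number of copies of each block, with mean $t:=\lambda/(cD)$. We call these copies \emph{edges}, and regard $\lambda$ as time. The components are those of the model with $p=1-e^{-t}$.

For $H=H_\lambda$ and $A\subset V$, form $H-A$ by deleting $A$ and all edges meeting $A$. Let $C_A(x)$ be the component of $x$ in $H-A$ (empty if $x\in A$), and let $C_A(X):=\bigcup_{x\in X}C_A(x)$. We omit the subscript if $A=\emptyset$. The event that given sets are components depends only on the edges meeting them. Conditional on it, the remaining edges therefore keep their original distribution. We use this fact freely, as well as the Harris and van den Berg--Kesten (BK) inequalities (see~\cite{Gri}).

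Put $R:=\lceil2\log N/(1-\gamma)\rceil$, so that $\log N\le R\le3d^{1/30}$, and note that $d\le N$. The rows of $P$ have squared Euclidean norm at most $1/d$. Hence $P^i(x,y)\le1/d$ for $i\ge1$, and
\begin{equation}\label{eq:walk}
P^i(x,y)\le\frac1N+\frac{\gamma^{i-2}}d\quad(i\ge2),\qquad |NP^i(x,y)-1|\le\frac1N\quad(i\ge R).
\end{equation}
We measure how concentrated a set $W$ is by
\[
\|W\|:=\max_y\kappa(y,W),\qquad\text{where }\kappa:=\sum_{i=1}^R(1+1/R)^iP^i.
\]
This quantity is monotone and subadditive in $W$. The row sums of $\kappa$ are at most $3R$, and entrywise we have
\begin{equation}\label{eq:kappa}
P\le\kappa\le\frac{3R}d,\qquad P\kappa\le\frac{\kappa}{1+1/R}+\frac3N.
\end{equation}

The first lemma locates the critical point in terms of $\chi=\chi(\lambda):=\max_x\EE|C(x)|$. It is proved in Appendix~\ref{app:susc}.

\begin{lemma}\label{lem:susc}
There is $\lc=1+O(d^{-1}(1-\gamma)^{-2}+N^{-1/3})$ with $\chi(\lc)=\Theta(N^{1/3})$ such that, for $\lambda\le\lc$, we have $\EE|C(x)|^2=O(\chi^3)$ and
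\begin{equation}\label{eq:chi}
\lc-\lambda=\frac{1+O(d^{-3/10})}{\chi}+O(N^{-1/3}).
\end{equation}
If moreover $d^{1/20}\le\chi=o(N^{1/3})$, then uniformly in $W\subset V$ and $x\notin W$,
\begin{gather*}
\EE|C(x)|^2=(c+o(1))\chi^3,\qquad\EE|C(x)|^3=O(\chi^5),\\
\EE|C_W(x)|\ge\chi\Bigl(1-(c+o(1))\chi|W|/N-O\bigl(\|W\|+d^{-3/10}\bigr)\Bigr).
\end{gather*}
\end{lemma}

\begin{lemma}\label{lem:smooth}
Let $\lambda\le1+1/(4R)$ and let $A,X\subset V$ be disjoint. Except with negligible probability,
\[
\|C_A(X)\|=O\Bigl(R\bigl(\|X\|+|C_A(X)|/N+R^4/d\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $y$, and explore $C:=C_A(X)$ one point at a time. When $x$ is processed, let $\xi_x$ be the sum of $\kappa(y,K\setminus\{x\})$ over the newly revealed edges $K\ni x$. With $a:=d/(12cR^2)$, each summand is at most $1/(4Ra)$. Since $e^z-1\le z(1+z)$ on $[0,1]$, conditional on the past we have
\[
\EE e^{a\xi_x}\le\exp\Bigl(a\bigl(1+\tfrac1{4R}\bigr)\lambda\,(P\kappa)(x,y)\Bigr).
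\]
Apply Markov's inequality to the resulting supermartingale and use~\eqref{eq:kappa}. With probability at least $1-e^{-R^2}$,
\[
\kappa(y,C)\le\|X\|+\sum_{x\in C}\xi_x\le\|X\|+\Bigl(1-\frac1{4R}\Bigr)\kappa(y,C)+\frac{6|C|}N+\frac{R^2}a.
\]
Now rearrange, and take a union bound over $y$.
\end{proof}

From now on $H=H_\lambda$, where $\lambda=\lc+(1+o(1))\eps$, $\eps=O(1)$ and $\Lambda:=\eps^3N\to\infty$. Set
\[
\omega:=(\log\Lambda)^2,\qquad M:=\lceil\omega\eps^{-2}\rceil,\qquad\zeta:=d^{-1/4}.
\]
By passing to subsequences, we may assume that one of the following two regimes holds throughout. In each we define two more parameters:
\[
\begin{array}{llll}
\text{\emph{near} regime:}&\eps\le d^{-1/10},&\eta:=d^{-1/20},&M^+:=3\eps N/(2c);\\[2pt]
\text{\emph{far} regime:}&\eps>d^{-1/10},&\eta:=\eps,&M^+:=d^{1/2}.
\end{array}
\]
In both regimes $M=o(M^+)$ and $R^2\zeta=o(\eta)$. We call a component \emph{large} if it has more than $M^+$ points. For each $A$, except with negligible probability,
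\begin{equation}\label{eq:smallsmooth}
\text{every component $C$ of $H-A$ with $|C|\le2M$ has $\|C\|\le\zeta$.}
\end{equation}
In the near regime this follows from Lemma~\ref{lem:smooth}, since $M/N=O(d^{-1/3})$. In the far regime it follows from $\|C\|\le3R|C|/d$.

A set $A=A(N)$ is \emph{thin} if $|A|=o(\eps N)$ and $\|A\|=o(\eta)$. An estimate that holds for every thin sequence holds uniformly over any family of sets obeying common bounds of this form. The next lemma is proved in Appendix~\ref{app:surv}.

\begin{lemma}\label{lem:surv}
Let $A,X\subset V$ be disjoint and let $x\notin A$.
\begin{enumerate}[(a)]
\item We have $\PP(|C_A(X)|\ge M)=O(\eps|X|)$ and $\EE\min\{|C_A(x)|,2M\}=O(\eps M)$.
\item If $|X|\le d^{1/2}$, then $\PP(|C(X)|\le M^+)\le e^{-\Omega(\eps|X|)}$, up to a negligible term.
\item If $A$ is thin, then $\EE[|C_A(x)|^2;|C_A(x)|\le M^+]=O(\eps^{-3})$. Moreover, for $b\ge\eps^{-2}$ and up to a negligible term,
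\[
\PP(b\le|C_A(x)|\le M^+)=O\bigl(\eps e^{-\Omega(\eps^2b)}\bigr).
\]
\item If $A$ is thin and $|X|=O(1)$, then
\[
\PP(|C_A(y)|<2M\text{ for all }y\in X)=q^{|X|}+o(\eps).
\]
Moreover, $\EE[|C_A(x)|;|C_A(x)|\le b]\sim\chi_*$ for $b\in\{M,2M\}$.
\end{enumerate}
\end{lemma}

In particular, both $\PP(|C(x)|>M)$ and $\PP(|C(x)|>M^+)$ are $(1+o(1))\rho$.

\section{Proof of main result}\label{sec:main}

We count the points in small components using a Lipschitz cutoff. Define
\[
\varphi(b):=\max\{0,\min\{b,2M-b\}\},\qquad f(C):=\varphi(|C|)\one_{\{\|C\|\le\zeta\}}.
\]
Let $S_A$ be the sum of $f(C)$ over the components of $H-A$, and let $\mu_A:=\EE S_A$. Write $S$ and $\mu$ when $A=\emptyset$. The theorem rests on two propositions, which we prove after showing how they imply it.

\begin{proposition}\label{prop:tilt}
We have $\Var S\sim\sigma^2$, and $(S-\mu)/\sigma$ converges in distribution to $\mathcal N(0,1)$.
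\end{proposition}

\begin{proposition}\label{prop:unique}
We have $\EE(N-S-L_1)^2=o(\sigma^2)$, and whp there is exactly one large component.
\end{proposition}

\noindent\textbf{Proof of Theorem~\ref{thm:general}.}
Let $\pc:=1-e^{-\lc/(cD)}$. Since $cD\ge d$, the probability $p=(1\pm\eps)\pc$ corresponds to $\lambda=\lc\pm(1+o(1))\eps$. Multiplying $\pc$ by $1+O(N^{-1/3})$ changes $\eps$ by $o(\eps)$. So the term $N^{-1/3}$ in the estimate for $\lc$ may be dropped from the statement of the theorem.

In the subcritical case, \eqref{eq:chi} gives $\chi=O(1/\eps)$. Hence $\EE L_1^3\le\sum_x\EE|C(x)|^2=O(N\eps^{-3})=o(N^2)$, which proves~(a).

In the supercritical case, \eqref{eq:smallsmooth} and Lemma~\ref{lem:surv} give $N-\mu\sim\rho N$. As $\sigma=o(\eps N)$, the two propositions give all the assertions about $L_1$. Finally, let $b:=a\eps^{-2}\log\Lambda$ for a sufficiently large constant $a$. By Lemma~\ref{lem:surv}(c), the expected number of components with size in $[b,M^+]$ is $O(\Lambda^{1-\Omega(a)})+o(1)=o(1)$. So whp $L_2<b$.\qed

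\subsection{Deleting a point}

We begin by identifying the constant $g$ from~\eqref{eq:par}.

\begin{lemma}\label{lem:delete}
For every $A\subset V$ we have $\mu_A-\mu=O(\omega|A|)$. If $A$ is thin, then $\mu_A-\mu=(g-1+o(1))|A|$.
\end{lemma}

\begin{proof}
Subsets of thin sets are thin. So it suffices to show, for $a\notin A$ and $A':=A\cup\{a\}$, that $1+\mu_{A'}-\mu_A$ is $O(\omega)$ in general and $g+o(1)$ for thin $A$.

Let $Y$ be the set of points other than $a$ in the edges of $H-A$ that contain $a$, and let $\ell:=|Y|$. Then $Y$ is independent of $H-A'$, and $\ell$ has bounded moments. Let $b_1\ge b_2\ge\dots$ be the sizes of the components of $H-A'$ that meet $Y$. By~\eqref{eq:smallsmooth}, up to a negligible error $1+\mu_{A'}-\mu_A$ is the expectation of
\[
G:=1+\sum_i\varphi(b_i)-\varphi\Bigl(1+\sum_ib_i\Bigr).
\]
Now $G=0$ unless $\ell\ge1$ and $b_1\ge M/\ell$. Since $\varphi$ is $1$-Lipschitz with values in $[0,M]$, we also have
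\[
|G|\le2+2\sum_{i\ge2}\min\{b_i,2M\}.
\]
Sum over the choices of a point $y\in Y$ in the largest of these components, and condition on $C_{A'}(y)$. By Lemma~\ref{lem:surv}(a) and Markov's inequality,
\begin{equation}\label{eq:crude}
\EE\bigl(|G|\bigm|Y\bigr)\le\sum_{y\in Y}\PP(|C_{A'}(y)|\ge M/\ell)\cdot O(\ell\eps M)=O(\ell^3\omega).
\end{equation}
This proves the first claim.

Now let $A$ be thin. On the event $b_1<2M$, the probability in~\eqref{eq:crude} can be replaced by $\PP(M/\ell\le|C_{A'}(y)|<2M)$. This is $O(\eps^{-3}\ell^2M^{-2})$ by Lemma~\ref{lem:surv}(c), so the event contributes $O(1/\omega)$ to $\EE G$. Hence $\EE G=\EE G^*+o(1)$, where
\[
G^*:=\one_{\{b_1\ge2M\}}\Biggl(1+\sum_{y\in Y}\frac{f(C_{A'}(y))}{|C_{A'}(y)\cap Y|}\Biggr).
\]

To remove the denominators, we show that for distinct $y,y'\notin A'$,
\begin{equation}\label{eq:pair}
\EE[f(C_{A'}(y));y'\in C_{A'}(y)]=O(\zeta\eps M)=o(1/\eps).
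\end{equation}
Condition on $B:=C_{A'\cup\{y'\}}(y)$. There is no contribution unless $\|B\|\le\zeta$ and some edge at $y'$ meets $B$. The number of such edges is Poisson with mean at most $\lambda\zeta$. The rest of $C_{A'}(y)$ consists of $y'$ and the components, in $H-(A'\cup B\cup\{y'\})$, of the neighbours of $y'$. Given that an edge at $y'$ meets $B$, the expected number of these neighbours is $O(1)$. So the conditional expectation is $O(\zeta(\min\{|B|,2M\}+\eps M))$, and~\eqref{eq:pair} follows from Lemma~\ref{lem:surv}(a).

Fix $Y$ of bounded size and $y\in Y$, and condition on $C_{A'}(y)=B$, where $f(B)>0$. The set $A'\cup B$ is thin. By Lemma~\ref{lem:surv}(d), the event $b_1\ge2M$ then has probability $1-q^{|Y\setminus B|}+o(\eps)=O(\eps)$. Using~\eqref{eq:pair} and Lemma~\ref{lem:surv}(d) again, we obtain
\[
\EE(G^*\mid Y)=1-q^\ell+\ell\chi_*(1-q^{\ell-1})+o(1).
\]
For arbitrary $Y$, the same conditioning and Lemma~\ref{lem:surv}(a) give $\EE(G^*\mid Y)=O(1+\ell^2)$.

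Only an $O(\|A\|)$ fraction of the blocks at $a$ meet $A$, and two random blocks at $a$ share a second point with probability $O(1/d)$. So the law of $\ell/c$ is within $o(1)$ in total variation of the Poisson law with mean $(1+\eps)/c$. Under the latter law,
\[
\EE q^\ell=q,\qquad\EE\ell=1+\eps,\qquad\EE\ell q^{\ell-1}=\lambda_*.
\]
Since $\ell\chi_*(1-q^{\ell-1})=O(\ell^2)$, we conclude that $\EE G^*=\rho+\chi_*(1+\eps-\lambda_*)+o(1)=g+o(1)$.
\end{proof}

\subsection{Tilting: proof of Proposition~\ref{prop:tilt}}

Let $\psi(s):=\log\EE e^{sS}$ and fix $s_0>0$. We will prove that, uniformly for $0<s\le s_0/\sigma$,
\begin{equation}\label{eq:psi}
\psi'(s)=\mu+(1+o(1))s\sigma^2.
\end{equation}
In this range $sM=O(\omega\Lambda^{-1/2})=o(1)$.

Consider pairs $(H,\cM)$, where $\cM$ is a set of \emph{marked} components of $H$. Let $\PP_s$ give such a pair the probability
\[
e^{-\psi(s)}\,\PP(H)\prod_{C\in\cM}\bigl(e^{sf(C)}-1\bigr).
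\]
Summing over $\cM$ shows that $H$ has the tilted law $e^{sS-\psi(s)}\PP(H)$. Let $A$ be the union of the marked components. The product depends only on $\cM$, so \emph{conditional on $\cM$, the hypergraph $H-A$ has its original, untilted law}. Consequently
\begin{equation}\label{eq:mean}
\psi'(s)=\EE_sS=\mu+\EE_s\sum_{C\in\cM}f(C)+\EE_s(\mu_A-\mu).
\end{equation}
Marking one more component $C$ multiplies the probability by $e^{sf(C)}-1=(1+o(1))sf(C)$. So for every function $F\ge0$,
\begin{equation}\label{eq:exchange}
\EE_s\sum_{C\in\cM}F(C,A\setminus C)=(1+o(1))\,s\,\EE_s\sum_Cf(C)F(C,A),
\end{equation}
where the last sum is over the components of $H-A$.

We first show that $A$ is usually thin. Let $\cA$ be the family of sets $W$ with
\[
|W|\le\eps N\Lambda^{-1/4}\qquad\text{and}\qquad\|W\|\le R\eps\Lambda^{-1/4}+R^2\zeta,
\]
and define $\cA^+$ by doubling both bounds. The members of $\cA^+$ are thin, because $R\eps=o(\eta)$ in the near regime and $\Lambda\ge d^{7/10}$ in the far regime.

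Taking $F(C,W)=|C|$ in~\eqref{eq:exchange} and using Lemma~\ref{lem:surv}(a), we get
\[
\EE_s|A|=O(sN\eps M)=O(\eps N\omega\Lambda^{-1/2}).
\]
Next fix $y\in V$ and $z>0$, and take $F(C,W)=\kappa(y,C)\one_{\{\kappa(y,W)>z-\zeta\}}$. Marked components satisfy $\|C\|\le\zeta$, and $\sum_Cf(C)\kappa(y,C)=\sum_{x\notin A}\kappa(y,x)f(C_A(x))$. Hence
\[
z\,\PP_s(\kappa(y,A)>z)\le O(sR\eps M)\,\PP_s(\kappa(y,A)>z-\zeta).
\]
If $z\ge R\eps\Lambda^{-1/4}$, then $sR\eps M=o(z)$. Iterating $R^2$ times shows that the bound on $\|A\|$ required by $\cA$ fails with probability at most $Ne^{-R^2}$. With Markov's inequality for $|A|$, this gives
\begin{equation}\label{eq:usually}
\PP_s(A\notin\cA)=O(\omega\Lambda^{-1/4})=o(\omega^{-2}).
\end{equation}

Now apply~\eqref{eq:exchange} with $F=|C|$ and with $F=f(C)$. When $A\in\cA$ we use~\eqref{eq:smallsmooth} and Lemma~\ref{lem:surv}(d). Otherwise we use Lemma~\ref{lem:surv}(a), noting that $\eps M=O(\omega\chi_*)$. This yields
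\[
\EE_s|A|\sim sN\chi_*\qquad\text{and}\qquad\EE_s\sum_{C\in\cM}f(C)\sim sN\chi_*.
\]
If $A\notin\cA^+$, then $A\setminus C\notin\cA$ for every $C\in\cM$. So~\eqref{eq:exchange} and~\eqref{eq:usually} also give
\[
\EE_s[|A|;A\notin\cA^+]=O(sN\eps M)\,\PP_s(A\notin\cA)=o(sN\chi_*/\omega).
\]
By Lemma~\ref{lem:delete}, it follows that $\EE_s(\mu_A-\mu)=(g-1+o(1))sN\chi_*$. Substituting into~\eqref{eq:mean} proves~\eqref{eq:psi}.

Letting $s\downarrow0$ in~\eqref{eq:psi} gives $\Var S=\psi''(0)\sim\sigma^2$. Integrating~\eqref{eq:psi} shows that $\tilde S:=(S-\mu)/\sigma$ satisfies $\EE e^{z\tilde S}\to e^{z^2/2}$ for every $z\ge0$. So the law of $\tilde S$ tilted by $e^{\tilde S}$ has a moment generating function converging near $0$ to that of $\mathcal N(1,1)$, and hence converges to $\mathcal N(1,1)$. Undoing the tilt on continuous test functions of compact support shows that $\tilde S$ converges to $\mathcal N(0,1)$.\qed

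\subsection{Uniqueness: proof of Proposition~\ref{prop:unique}}

Let $Z:=N-S$, and recall that $\EE Z\sim\rho N$. Let $Z_0$ be the number of points in components with size in $(M,M^+]$, and let $\cD$ be the event that there are at least two large components. When~\eqref{eq:smallsmooth} holds,
\[
|Z-L_1|\le M+Z_0+Z\one_\cD.
\]
Here $M=o(\sigma)$. Conditioning on one component and using Lemma~\ref{lem:surv}(a) and~(c),
\[
\EE Z_0^2\le\sum_x\PP(M<|C(x)|\le M^+)\cdot O(\eps N)=O\bigl(\eps^2N^2e^{-\Omega(\omega)}\bigr)+o(1)=o(\sigma^2).
\]
Since $Z$ is concentrated, whp there is a large component. It remains to show that
\begin{equation}\label{eq:two}
\PP(\cD)=o(1),\qquad\EE[Z^2;\cD]=o(\sigma^2),\qquad\EE[Z;\cD]=o(\eps^{-2}).
\end{equation}
The last of these bounds will be needed in Section~\ref{sec:nullity}.

In the near regime there is no room for two large components. On $\cD$ we have $Z\ge3\eps N/c\ge1.4\,\EE Z$, so $Z\le4(Z-\EE Z)$ and $Z-\EE Z=\Omega(\Lambda^{1/2}\sigma)$. By Proposition~\ref{prop:tilt}, the variables $(Z-\EE Z)^2/\sigma^2$ are uniformly integrable. This gives~\eqref{eq:two}.

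In the far regime we show by sprinkling that $\PP(\cD)$ is negligible. Let $\eps_1:=d^{-1/10}/2$, which lies in the near regime, and let $M_1,M_1^+$ be the corresponding parameters. Put $H_1:=H_{\lc+\eps_1}$. As $\eps_1^3N\ge N^{7/10}/8$, Lemma~\ref{lem:surv}(c) shows that $H_1$ has a component with size in $(M_1,M_1^+]$ only with negligible probability.

We use the following bounded differences inequality~\cite{McD}. If changing one of a family of independent Bernoulli variables with parameters $p_i$ changes a function by at most $b$, then the function deviates from its mean by $z$ or more with probability at most $2\exp(-z^2/(2b^2\sum_ip_i+2bz/3))$. Apply it to the number of points in components of $H_1$ with more than $M_1$ points. The mean is $(2+o(1))\eps_1N/c$, and we may take $b=rM_1$ and $z=\eps_1N/(2c)$. The resulting bound $\exp(-\Omega(\eps_1^2N/M_1^2))$ is negligible. So, except with negligible probability, $H_1$ has exactly one component $U$ with more than $M_1$ points.

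Let $m:=\lceil R^2/\eps_1\rceil=O(d^{1/6})$, fix $x$, and sample $m$ points from $P(x,\cdot)$ independently of each other and of $H_1$. If $P(x,U)<1/(2m)$, then with probability at least $1/3$ they are distinct and avoid $U$. In that case their components contain at most $mM_1\le M_1^+$ points in total, which has negligible probability by Lemma~\ref{lem:surv}(b). We may therefore assume that $P(x,U)\ge1/(2m)$ for all $x$.

Now reveal those further edges of $H$ that avoid $U$. If $C$ is a component of $H-U$ with $|C|>d^{1/2}$, then $\Omega(Dd^{1/2}/m)$ blocks meet both $C$ and $U$. The remaining time is at least $\eps/3$. So the probability that none of these blocks becomes an edge is $\exp(-\Omega(\eps d^{1/2}/m))$, which is negligible. Thus, except with negligible probability, every large component of $H$ contains $U$.\qed

\section{Nullity: proof of Theorem~\ref{thm:nullity}}\label{sec:nullity}

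We return to the hypergraph $\cG$ of Section~\ref{sec:appl}, with $j\ge2$, and ignore repeated copies of an edge. Now $R=O(\log n)$, so $\lambda^R=1+o(1)$. Note also that $\eps n^{j-1}\ge n^{1/3}$.

For an edge $K$, let $\df(K)$ be $r$ minus the number of components that meet $K$ just before it arrives. The nullity of a component is the sum of $\df(K)$ over its edges. Let $\nu$ be the total nullity of the large components. We show that the expression~\eqref{eq:nullity} bounds $\EE\nu$ from above, and whp bounds $\nu$ from below. Since $\nu\ge0$, the theorem then follows from Proposition~\ref{prop:unique}.

\subsection{Short cycles}

A \emph{cycle} of length $m\ge2$ is a set of $m$ edges $K_1,\dots,K_m$ for which there are distinct $j$-sets $J_i\subset K_i\cap K_{i+1}$, with indices modulo $m$. It is a \emph{link cycle} if all the $K_i$ contain a $(j-1)$-set $L$ and the sets $K_i\setminus L$ form a loose cycle. This means that consecutive sets share one vertex, these $m$ vertices are distinct, and there are no other intersections. For $m=2$ it means that the two sets share exactly two vertices.

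Traverse a cycle starting from $J_m$. Each $K_i$ adds $k-j$ vertices to $J_{i-1}$. If $v$ of these additions repeat an earlier vertex, then the expected number of such cycles is $O(n^{j-v})$ for fixed $m$. Every vertex of $J_m\setminus\bigcap_iJ_i$ has to be added again. Hence $v\ge1$, with equality only for link cycles. Two distinct link cycles sharing an edge also occur $O(n^{j-2})$ times in expectation. Indeed, when the missing edges of the second are added to the first, the last of them cannot bring $k-j$ new vertices.

The expected number of link cycles of fixed length $m$ is $(1+o(1))\binom n{j-1}\vartheta^m/(2m)$, except that there are none if $m=2$ and $k=j+1$. Let $|\Gamma|$ be the number of points of a link cycle $\Gamma$, and call its nullity $w(\Gamma)$ its \emph{weight}. For $m\ge3$ we have $|\Gamma|=mc$ and $w(\Gamma)=1$. For $m=2$ we have $|\Gamma|=2c+1-j$ and $w(\Gamma)=j$.

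Fix $m_0\ge3$, and let $Y$ be the total weight of the link cycles of length at most $m_0$ in large components. Conditioning on the presence of $\Gamma$ amounts to adding it to $H$. It then lies in a large component if it meets a large component of $H$, and only if it meets the union $U$ of the components of $H$ with more than $M$ points. By Lemma~\ref{lem:surv}, both events have probability $(1+o(1))|\Gamma|\rho$. The sum $\pi:=\sum_{\Gamma\ni x}w(\Gamma)\PP(\Gamma\subset H)$ does not depend on the point $x$, and we obtain
\[
\EE Y\sim\pi\rho N\sim\alpha_{m_0}\eps\binom n{j-1},\qquad\text{where }\alpha_{m_0}\uparrow\alpha\text{ as }m_0\to\infty.
\]

Two edge-disjoint cycles added to $H$ both lie in large components only if both meet $U$, or some component with at most $M$ points meets both. By Section~\ref{sec:main}, $\EE|U|^2\sim(\rho N)^2$. Pairs sharing an edge contribute $O(\eps n^{j-1})$ to $\EE Y^2$, by Lemma~\ref{lem:surv}(a). Hence
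\[
\EE Y^2\le\pi^2\EE|U|^2+O(\pi^2N/\eps)+O(\eps n^{j-1})\sim(\EE Y)^2,
\]
so whp $Y\sim\EE Y$. The cycles that share an edge with another such cycle, or are completed after time $\lc$, contribute $o(\EE Y)$ in expectation. The remaining ones have distinct last edges $K$, each with $\df(K)\ge w(\Gamma)$. Letting $m_0\to\infty$, we see that whp the edges arriving before time $\lc$ contribute at least $(\alpha-o(1))\eps\binom n{j-1}$ to $\nu$.

\subsection{Upper bound}

Give weight $c$ to cycles that are not link cycles. Then $\df(K)$ is at most the total weight of the cycles of length at most $m_0$ completed by $K$, plus the number of pairs of points of $K$ at finite distance at least $m_0$ just before $K$ arrives.

The cycles contribute $\EE Y+O(\eps n^{j-2})$ to $\EE\nu$. By Lemma~\ref{lem:surv}(a) and~\eqref{eq:walk}, the pairs at distance less than $R$ contribute at most
\[
\sum_{i=m_0}^{R}\lambda^{i+1}\operatorname{tr}(P^{i+1})\cdot O(\eps i)=O\Bigl(\eps n^{j-1}\sum_{i\ge m_0}i\gamma^{i-1}+\eps R^2\Bigr).
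\]
At any time $\lambda'\le\lambda$, the BK inequality applied to the first $R$ edges of a shortest path gives
\begin{equation}\label{eq:long}
\PP(R\le\operatorname{dist}(x,y)<\infty)\le\lambda^R\sum_zP^R(x,z)\PP(z\in C(y))\le(1+o(1))\frac{\chi(\lambda')}N.
\end{equation}
Edges containing $x$ and $y$ arrive at rate at most $P(x,y)$. So the remaining pairs contribute at most $(\frac12+o(1))\int_0^\lambda\chi(\lambda')\,d\lambda'$.

The integral up to $\lc$ is $O(\log N)$ by Lemma~\ref{lem:susc}. By symmetry, $N\chi(\lambda)\le\EE|U|^2+O(N/\eps)$. Applying this with $a\eps$ in place of $\eps$, for fixed $a>0$, gives
\begin{equation}\label{eq:superchi}
\chi(\lc+a\eps)\le(1+o(1))(2a\eps/c)^2N.
\end{equation}
As $\chi$ is increasing, the integral from $\lc$ to $\lambda$ is at most $(4/(3c^2)+o(1))\eps^3N$. Letting $m_0\to\infty$ gives the required bound on $\EE\nu$.

\subsection{Long cycles}

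It remains to show that whp the edges arriving after time $\lc$ contribute at least $(2/(3c^2)-o(1))\eps^3N$. We may assume that $\eps=\Omega(n^{-1/2})$, since if $\eps=o(n^{-1/2})$ this term is absorbed by the error in~\eqref{eq:nullity}.

Fix $a\in(0,1)$. Let $U'$ be the union of the large components at time $\lc+a\eps$, with ``large'' defined in terms of $a\eps$. Put $\theta:=\PP(x\in U')\sim2a\eps/c$, and $m_K:=|K\cap U'|$ for each block $K$. By Harris's inequality,
\[
\EE(m_K-1)_+\ge r\theta-1+(1-\theta)^r\sim\binom r2\theta^2.
\]
On the other hand, two distinct points lie in the same large component with probability at most $(1+o(1))\theta^2$. Indeed, distances below $R$ contribute $O(\eps/n)$ as above, and the others are covered by~\eqref{eq:long} and~\eqref{eq:superchi}. By~\eqref{eq:two}, pairs in different large components contribute $o(D\eps^{-2})=o(DN\theta^2)$ to $\EE\sum_K\binom{m_K}2$. Therefore the non-negative sum
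\[
\sum_K\left(\binom{m_K}2-(m_K-1)_+\right)
\]
has expectation $o(DN\theta^2)$. A block with $m_K\ge3$ contributes at least $1$ to it.

By~\eqref{eq:eig}, every eigenvalue of $P$ is at least $-O(1/n)$, so
\[
\sum_K\binom{m_K}2=\frac{cD}2\sum_{x,y\in U'}P(x,y)\ge\frac{cD}2\left(\frac{|U'|^2}N-O\Bigl(\frac{|U'|}n\Bigr)\right).
\]
Thus whp $U'$ is a single component and at least $(\frac12-o(1))cDN\theta^2$ blocks have exactly two points in it. Whp only $o(N)=o(DN\theta^2)$ edges meet $U'$ at this time. For fixed $0<\delta<1-a$, whp at least $(\frac12-o(1))\delta\eps N\theta^2$ of these blocks therefore arrive during the next time interval of length $\delta\eps$. Each has $\df(K)\ge1$. Each also ends up in the large component of $H$, because whp $L_2=o(\eps N)$. Summing over $a=\delta,2\delta,\dots$ and letting $\delta\to0$ gives
\[
\frac{\eps N}2\int_0^1\Bigl(\frac{2a\eps}c\Bigr)^2da=\frac{2\eps^3N}{3c^2},
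\]
as required.\qed

\section{Concluding remarks}

\subsection{The mean}
Our proof determines $\EE L_1$ only to first order. It would be interesting to find expansions of $\pc$ and $\EE L_1$ in powers of $1/n$ that are accurate enough to give an explicit centring in Theorem~\ref{thm:clt}.

\subsection{Local limits and spanning structures}
For $j=1$, local limit theorems are known~\cite{BCOK14}. For $j\ge2$ we have not obtained one, nor the fluctuations of the nullity. Theorem~\ref{thm:nullity} concerns the whole giant, so it gives only an upper bound for the least nullity of a connected spanning substructure, which is asked for in~\cite{CKK1,CKK2}.

\subsection{Sparser hypergraphs}
The exponent $1/30$ in Theorem~\ref{thm:general} has not been optimised. For bounded degrees the constants in~\eqref{eq:par} must change, but the identities~\eqref{eq:mean} and~\eqref{eq:exchange} remain available.

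\appendix

\section{Subcritical components}\label{app:susc}

\begin{proof}[Proof of Lemma~\ref{lem:susc}]
Write $\chi_x:=\EE|C(x)|$ and $\tau(x,y):=\PP(y\in C(x))$. Since $\gamma<1$, the function $\chi$ increases continuously from $1$ to $N$. Following~\cite{BCHSS}, define $\lc$ by $\chi(\lc)=\delta_0N^{1/3}$, where $\delta_0=\delta_0(r)>0$ is small. Assume for now that $\lambda\le\min\{\lc,1+d^{-1/4}\}$, so that $\lambda^R\le1+o(1)$.

\emph{Diagram bounds.} Splitting off the first edge of a path gives $\tau\le I+\lambda P\tau$. Iterating $R$ times, we obtain entrywise
\begin{equation}\label{eq:tau}
\tau\le\sum_{i<R}\lambda^iP^i+(1+o(1))\frac\chi N.
\end{equation}
Consider a product of $m\le3$ factors $\tau$ and at most two factors $P$. Expanding it by~\eqref{eq:tau} and using~\eqref{eq:walk}, its off-diagonal entries are $O(e_m)$, where
\[
e_m:=\frac1{d(1-\gamma)^m}+\frac{(\chi+R)^m}N.
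\]
The same holds on the diagonal if there is a factor $P$. Note that $e_1\le e_2=O(d^{-1/3})$.

A minimal connection between three points branches either at a point or at an edge. So the BK inequality gives
\begin{equation}\label{eq:three}
\PP(y,z\in C(x))\le\sum_{x',y',z'}w(x',y',z')\,\tau(x,x')\tau(y,y')\tau(z,z').
\end{equation}
Here $w$ is $1$ if its arguments are all equal, $t$ times the number of blocks containing them if they are distinct, and $0$ otherwise. The sum of $w$ over one argument is the matrix $I+(c-1)\lambda P$. Therefore
\begin{equation}\label{eq:second}
\EE|C(x)|^2\le(1+(c-1)\lambda)\chi^3,\qquad\EE[|C(y)|;z\in C(y)]=O(e_2\chi)\quad(y\ne z).
\end{equation}
A tree joining four points consists of at most five paths, so the same argument gives $\EE|C(x)|^3=O(\chi^5)$.

\emph{Deleting a set.} Let $y\notin W$. A path from $y$ to a point of $C(y)\setminus C_W(y)$ has a first edge meeting $W$. Applying the BK inequality at this edge gives
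\begin{equation}\label{eq:loss}
\EE|C_W(y)|\ge\chi_y-\chi\cdot(I+c\lambda\tau P)(y,W),
\end{equation}
which is trivially true for $y\in W$ as well. By inclusion--exclusion and~\eqref{eq:second}, for every set $Y$,
\begin{equation}\label{eq:union}
\EE|C_W(Y)|\ge\sum_{y\in Y}\EE|C_W(y)|-O(|Y|^2e_2\chi).
\end{equation}

\emph{Homogeneity.} Apply~\eqref{eq:loss} and~\eqref{eq:union} with $W=\{x\}$, and with $Y$ the set of neighbours of $x$ in $H$. Together with the upper bound $\tau\le I+\lambda P\tau$, they give
\[
\chi_x=1+\lambda\sum_yP(x,y)\chi_y+O(e_2\chi).
\]
Iterating $R$ times and using~\eqref{eq:walk}, we find that for all $x$,
\begin{equation}\label{eq:homog}
\chi_x=(1+O(Re_2))\chi=(1+O(d^{-3/10}))\chi.
\end{equation}
Averaging over $x$ instead gives $1-\lambda=(1+o(1))/\chi+O(e_2)$. This rules out $\lambda=1+d^{-1/4}$, so our assumption holds for all $\lambda\le\lc$. At $\lambda=\lc$ it gives the stated estimate for $\lc$. Moreover,~\eqref{eq:tau} implies
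\[
(\tau P)(x,W)\le2\|W\|+(1+o(1))\chi|W|/N.
\]
With~\eqref{eq:loss} and~\eqref{eq:homog}, this proves the lower bound on $\EE|C_W(x)|$.

\emph{The derivative.} Write $W=C(x)$. Considering the effect of adding one block,
\[
\frac{d\chi_x}{d\lambda}=\frac1{cD}\sum_K\EE[|C_W(K)|;K\cap W\ne\emptyset]\le\chi^2.
\]
For a lower bound, condition on $W$, use $\one_{\{m\ge1\}}\ge m-m(m-1)$ for $m=|K\cap W|$, and apply~\eqref{eq:loss} and~\eqref{eq:union}. We obtain
\[
\frac{d\chi_x}{d\lambda}\ge\EE\sum_{y\in W}\sum_zP(y,z)\chi_z-O(e_2\chi^2)-O(\chi)\,\EE\sum_{y,z\in W}(P+P\tau P)(y,z).
\]
By~\eqref{eq:three}, the last expectation is at most $O(\chi)$ times the largest entry of $\tau(P+P\tau P)\tau$, so it is $O(e_3\chi)$. Hence
\begin{equation}\label{eq:ode}
\frac d{d\lambda}\frac1{\chi_x}=-1+O\bigl(d^{-3/10}+\chi^3/N\bigr).
\end{equation}
For small $\delta_0$ the right-hand side lies in $[-2,-1/2]$, so a change of variables gives $\int_0^{\lc}\chi^3N^{-1}d\lambda=O(N^{-1/3})$. Integrating~\eqref{eq:ode} from $\lambda$ to $\lc$ now proves~\eqref{eq:chi}.

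\emph{The second moment.} Let $d^{1/20}\le\chi=o(N^{1/3})$, so that $\lambda\to1$. Explore $C(x)$ by revealing the blocks meeting it one at a time. Let $\Xi$ be the number of edges found minus $t$ times the number of blocks revealed. This is a stopped martingale, so $\EE\Xi^2\le tD\chi=\lambda\chi/c$. Differentiating the probability of each outcome of the exploration, and using~\eqref{eq:ode}, gives
\[
\EE(|C(x)|\,\Xi)=\lambda\frac{d\chi_x}{d\lambda}\sim\chi^2.
\]
By the Cauchy--Schwarz inequality, $\EE|C(x)|^2\ge(c-o(1))\chi^3$, which matches~\eqref{eq:second}.
\end{proof}

\section{Survival probability}\label{app:surv}

\begin{proof}[Proof of Lemma~\ref{lem:surv}]
Choose $\lambda_0$ so that $\chi(\lambda_0)=\chi_0:=\eta/\eps$; in the far regime, $\lambda_0=0$. Call the edges of $H_{\lambda_0}$ \emph{old} and the other edges of $H$ \emph{new}. By Lemma~\ref{lem:susc}, in both regimes
\[
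\beta:=\lambda-\lambda_0=1/\chi_0+\eps+o(\eps).
\]
Define the convex function
\[
\Phi(u):=u-(1+\eps)\frac{1-e^{-cu}}c=-\eps u+(1+\eps)\frac{cu^2}2+O(u^3).
\]
For $h\ge0$, let $u_h$ be the largest solution of $\Phi(u)=h$. Then $e^{-u_0}=q$ and $\Phi'(u_0)=1-\lambda_*$. If $h=O(\eps^2)$, then both $u_h$ and $\Phi'(u_h)$ have order $\eps$.

\emph{One old component.} Let $u=\Theta(\eps)$ be positive, let $h=O(\eps^2)$ have either sign, and let
\[
a=h+(1+o(\eta))\beta\frac{1-e^{-cu}}c.
\]
Let $B$ be the component of a point $z\notin W$ in $H_{\lambda_0}-W$, where $\|W\|=o(\eta)$ and $|W|=O(\eps N)$. We claim that
\begin{equation}\label{eq:step}
-\log\EE e^{-a|B|}\ge u+\chi_0\bigl(h-\Phi(u)-cu|W|/N+o(\eps^2)\bigr),
\end{equation}
with equality if $W=\emptyset$. In the far regime this is immediate, as $|B|=1$. In the near regime,
\[
a\chi_0=u+\chi_0(h+\eps u+o(\eps^2))\sim u.
\]
By Lemma~\ref{lem:susc},
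\begin{gather*}
a\chi_0-\chi_0\bigl(cu|W|/N+o(\eps^2)\bigr)\le a\,\EE|B|\le a\chi_0,\\
a^2\,\EE|B|^2\le(c+o(1))\chi_0u^2,\qquad a^3\,\EE|B|^3=O(\eps^3\chi_0^2)=o(\chi_0\eps^2),
\end{gather*}
and the bound on the second moment is an equality if $W=\emptyset$. The claim follows by Taylor expansion, since $\eps^2=o(\chi_0\eps^2)$.

\emph{Upper bound on components.} Let $h=\Theta(\eps^2)$ be positive. Define $v$ by $e^{-v}=\min_x\EE e^{-h|C(x)|}$, and let $x$ attain the minimum. By Harris's inequality, $\EE e^{-h|C_A(X)|}\ge e^{-v|X|}$ for all $A$ and $X$.

Reveal the old component $B$ of $x$, and then the new edges meeting $B$. Their number is dominated by a Poisson variable of mean $\beta|B|/c$. If $X$ is the set of their points outside $B$, then $C(x)=B\cup C_B(X)$. Hence $v\le F(v)$, where
\[
F(u):=-\log\EE\exp\bigl(-|B|(h+\beta(1-e^{-cu})/c)\bigr).
\]
The function $F$ is concave and $F(0)>0$. By the equality case of~\eqref{eq:step}, $F(u)<u$ at $u=u_h+\delta\eps$, for each fixed $\delta>0$. So $v\le u_h+o(\eps)$, and
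\begin{equation}\label{eq:upper}
\EE e^{-h|C_A(X)|}\ge e^{-(u_h+o(\eps))|X|}\qquad\text{for all }A,X.
\end{equation}
Taking $h=\eps^2$ proves~(a).

\emph{The search process.} Let $A$ be thin and $|X|\le d^{1/2}$. We explore $C_A(X)$, keeping a set $T_i$ of discovered points and a set $Q_i\subset T_i$ of active points. Initially $T_0=Q_0=X$. In step $i$, choose $z\in Q_i$ and reveal its component $B_i$ in $H_{\lambda_0}-W$, where $W:=(A\cup T_i)\setminus\{z\}$. Then reveal all remaining edges of $H-A$ that meet $B_i$. Their undiscovered points outside $B_i$ become active; let $\xi_i$ be the number of these. The points of $B_i$ become discovered and inactive, so $|Q_{i+1}|=|Q_i|-1+\xi_i$. The process ends when there are no active points, and it has then discovered exactly $C_A(X)$.

Call a set $T$ \emph{good} if $|T|\le M^+$ and $\|T\|\le\eta d^{-1/100}$. The probability that $C_A(X)$ has size at most $M^+$ but is not good is negligible. This follows from Lemma~\ref{lem:smooth} in the near regime, and from~\eqref{eq:kappa} in the far regime.

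Given $B_i$, expose the new edges at each of its points in turn, as a Poisson process running for unit time. While the discovered set is good, edges bringing $c$ undiscovered points outside $A$ arrive at rate at least $(1-o(\eta))\beta/c$, because $P\le\kappa$. So conditional on the past and on $B_i$,
\[
\EE[e^{-u\xi_i};T_{i+1}\text{ good}]\le\exp\bigl(-|B_i|(1-o(\eta))\beta(1-e^{-cu})/c\bigr).
\]
Fix $\delta>0$ and put $h_i:=\Phi(u)+cu|T_i|/N+\delta\eps^2$. By~\eqref{eq:step},
\begin{equation}\label{eq:mart}
\exp\Bigl(-u|Q_i|-\sum_{l<i}h_l|B_l|\Bigr)\one_{\{T_i\text{ good}\}}
\end{equation}
is a supermartingale, with initial value at most $e^{-u|X|}$.

\emph{Proof of (b) and (c).} Take $u=\delta_1\eps$, with $\delta_1>0$ so small that $\Phi(u)\le-0.9\eps u$, and take $\delta$ much smaller than $\delta_1$. Apply~\eqref{eq:mart} from the first step at which $|Q_i|>\delta\eps N$. The probability that there is such a step and that $C_A(X)$ is good is at most $\exp(O(\Lambda)-u\delta\eps N)$. In the near regime this is $\exp(-\Omega(\eps^2N))$, which is negligible. In the far regime the event is impossible, since $M^+=o(\eps N)$.

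Let $\cE$ be the event that $C_A(X)$ is good and $|Q_i|\le\delta\eps N$ throughout. We have shown that $\cE$ differs from $\{|C_A(X)|\le M^+\}$ by an event of negligible probability. On $\cE$, write $b:=|C_A(X)|\le3\eps N/(2c)$. Then $\sum_l|T_l||B_l|\le b^2/2+\delta\eps Nb$, and so
\[
\sum_lh_l|B_l|\le b\bigl(-0.9\eps u+0.75\eps u+c\delta\eps u+\delta\eps^2\bigr)\le-0.1\eps ub.
\]
Hence $\EE[e^{0.1\eps ub};\cE]\le e^{-u|X|}$, which proves~(b). For $X=\{x\}$, together with~(a) it gives
\[
\EE[e^{0.1\eps ub}-1;\cE]\le1-\PP(\cE)=O(\eps).
\]
Both parts of~(c) follow.

\emph{Proof of (d).} Let $|X|=O(1)$ and $M\le b=O(M)$, and let $h/\eps^2\ge0$ be constant. We claim that
\begin{equation}\label{eq:laplace}
\EE\bigl[e^{-h|C_A(X)|};|C_A(X)|\le b\bigr]=e^{-u_h|X|}+o(\eps).
\end{equation}
For the upper bound, use~\eqref{eq:mart} with $u=u_h-\delta_1\eps$, where $\delta_1$ is arbitrarily small and $\delta$ is much smaller. Since $b=o(\eps N)$, we have $h_l\le h$ as long as $|T_l|\le b$. For $h>0$, the lower bound follows from~\eqref{eq:upper}, because sizes above $b$ contribute $O(\eps e^{-hM})=o(\eps)$. The lower bound for $h=0$ follows by letting $h/\eps^2\to0$.

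Taking $h=0$, with $b=M$ and with $b=2M|X|$, gives the first part of~(d). For the second, take $X=\{x\}$ and $h=\delta\eps^2$. Subtract~\eqref{eq:laplace} from its value at $h=0$, and divide by $h$. By the second moment bound in~(c),
\[
\EE[|C_A(x)|;|C_A(x)|\le b]=\frac{e^{-u_0}-e^{-u_h}}h+\frac{O(\delta)+o(1)}\eps=\frac q{\Phi'(u_0)}+\frac{O(\delta)+o(1)}\eps.
\]
Since $q/\Phi'(u_0)=\chi_*$ and $\delta$ is arbitrary, this completes the proof.
\end{proof}

\end{document}
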